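# Equilibrium Policy Effects in Randomized Network Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether a single randomized experiment can recover the total effect of a policy when outcomes feed back through a network. Each unit responds to its own treatment, its share of treated friends and its friends' mean outcome through its own unknown smooth function. The network has $n$ units and degrees of order $d$, and it may be drawn from a bounded graphon of any rank. I obtain three results. First, if spillovers are only known to decay geometrically with distance, the policy effect can be estimated consistently if and only if $d=n^{o(1)}$. Second, I use the equilibrium structure and denoised shift-share instruments to construct an estimator with error of order $d/\sqrt n+1/\sqrt d$ under a first-stage condition. Third, I show that no design and no estimator can have error of smaller order than $\min\{1,d/\sqrt n\}$. Consistent estimation is therefore possible exactly when $d=o(\sqrt n)$, and Bernoulli assignment attains the minimax rate when $d\ge n^{1/3}$. If contextual effects are absent, the threshold moves to $d=o(n)$.

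KEYWORDS: Equilibrium, interference, minimax rate, peer effect, shift-share instrument, social multiplier.

## 1 Introduction

A program that changes one person's behavior also changes the behavior of that person's friends, then of their friends, and so on. The effect of expanding the program is the sum of all these rounds. Its ratio to the direct effect is the social multiplier (Glaeser, Sacerdote and Scheinkman, 2003).

There are two standard ways to estimate this sum from one network. The first assumes a linear model with the same coefficients for everyone. The second leaves responses unrestricted but ignores spillovers beyond some distance. The second approach breaks down when degrees grow like a power of $n$, because a fixed number of steps can then reach the whole population. To my knowledge, it has remained open whether a single cross-section can recover the policy effect in such networks when responses are heterogeneous and nonlinear.

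I answer this question for a class of fixed networks that contains typical draws from bounded graphons. The table summarizes the results. Its last two rows require a first-stage condition, which I show cannot be dropped.

| What is known about outcomes | Consistent estimation is possible iff | Minimax error |
|---|---|---|
| Geometric decay of spillovers only | $d=n^{o(1)}$ | Bounded away from zero for polynomial $d$ |
| Equilibrium with contextual and endogenous effects | $d=o(\sqrt n)$ | $d/\sqrt n$ for $n^{1/3}\le d\le n^{1/2}$ |
| Equilibrium with endogenous effects only | $d=o(n)$ | $\sqrt{d/n}$ for $d\ge n^{1/2}$ |

The starting point is an idea of Gao (2024), who builds on Li and Wager (2022). The dominant part of an adjacency matrix adds noise to a shift-share instrumental variable (SSIV), while the remainder carries the instrument's relevance. Removing the dominant part therefore repairs the instrument in denser networks. I apply this operation to friends and to friends of friends, which isolates the first two rounds of spillovers.

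Later rounds are too diffuse to be measured in the same way. The new step is to reuse the discarded part of the network to reconstruct them. The remainder of the adjacency matrix reveals local responses, and the dominant part determines how those responses compound. No individual response needs to be estimated consistently.

### Related Literature

The paper first relates to the estimation of indirect effects (Hu, Li and Wager, 2022). Li and Wager (2022) introduce principal component balancing, and Lu, Li and Liu (2024) give a design-based version. Gao (2024) uses the method to denoise an SSIV when treatment changes the network, and lists endogenous peer effects in the linear model as future work. In these papers, outcomes depend on the treatments of direct neighbors only. The same restriction underlies the network minimax results of Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026). Leung (2022) allows spillovers that decay with distance and studies exposure contrasts. Section 3 shows that decay alone cannot deliver the policy effect at polynomial degrees.

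A second literature studies the linear-in-means model (Manski, 1993). The friends-of-friends instrument is due to Bramoullé, Djebbari and Fortin (2009), and recentering to Borusyak and Hull (2023). Hayes and Levin (2024) prove minimax lower bounds for this model. Wang and Jadbabaie (2025) and Canen and Chadha (2026) show that standard estimators deteriorate as degrees grow. Borusyak, Hull and Munro (2026) optimize designs and instruments against correlated unobservables. Relative to this work, I allow a different nonlinear response for each unit and obtain matching bounds for the all-rounds effect over all designs.

A third literature studies experiments in equilibrium. Munro, Kuang and Wager (2025) recover market-wide effects with the help of price perturbations, and Park and Yang (2026) combine local and global interference. Shirani and Bayati (2024) use outcomes observed over time. Menzel (2025) estimates local responses in network equilibria. I use one cross-section and randomize only the treatment. The approximation of a network game by its dominant part is in the spirit of Parise and Ozdaglar (2023).

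**Organization of the paper.** Section 2 presents the model and the parameter of interest. Section 3 treats reduced-form estimation, and Section 4 develops the instrumental variable (IV) estimator. Section 5 gives lower bounds, and Section 6 concludes. All proofs are in the appendix.

**Notation.** I write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. For $v\in\mathbb R^n$, let $\operatorname{ave}(v)=n^{-1}\sum_iv_i$ and $\|v\|_{p,n}=\operatorname{ave}(|v|^p)^{1/p}$. Absolute values, inequalities, scalar functions and the product $\circ$ act entrywise. For a function $X$ on $\{0,1\}^n$, let $\partial_kX$ be its value at $t_k=1$ minus its value at $t_k=0$. Constants $c,C$ and those in $O(\cdot)$ depend only on the fixed numbers $\kappa\ge2$, $\rho\in(0,1)$ and $\pi\in(0,1)$. Constants $c_r,C_r$ may also depend on an integer $r$.

## 2 Setup

### 2.1 Framework and Notation

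The researcher observes an undirected network with adjacency matrix $A$ and no self-links. Let $d_i$ be the degrees, $d=\min_id_i\ge1$, $D=\operatorname{diag}(d_i)$ and $G=D^{-1}A$. The network is held fixed. Except in the lower bounds, the treatments $T_i$ are i.i.d. Bernoulli$(\pi)$.

**Assumption 1 (Network).**

(a) $d_i\le\kappa d$ for all $i$.

(b) There is a symmetric matrix $P$ with zero diagonal such that $0\le P_{ij}\le\kappa d/n$ and $\|A-P\|\le\kappa\sqrt d$.

(c) The network has at most $\kappa d^3$ triangles and at most $\kappa d^4$ four-cycles.

The assumption can be checked from the data. A matrix $P$ can be found by minimizing $\|A-P\|$ under the entrywise constraints, which is a convex problem. I fix one such matrix and set $L=D^{-1}P$. No restriction is placed on its rank.

**Proposition 2.1.** Let $w_1,\dots,w_n$ be i.i.d., and let links be conditionally independent with probabilities $q_ng(w_i,w_j)\le1$. Suppose $g\le\bar g$, $E[g(w,w_j)]\ge1/\bar g$ for every $w$, and $nq_n/\log n\to\infty$. For each $\alpha>0$ there is a $\kappa$ such that, for large $n$, Assumption 1 holds and $d\asymp nq_n$ with probability at least $1-\alpha$.

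Under assignment $t\in\{0,1\}^n$, the equilibrium $y(t)$ solves
$$
y_i=f_i\big(t_i,(Gt)_i,(Gy)_i\big),\qquad i=1,\dots,n. \tag{1}
$$
The second argument carries the contextual effect and the third carries the endogenous effect. The observed outcome is $Y_i=y_i(T)+\varepsilon_i$.

**Assumption 2 (Responses).** The collection $f=(f_1,\dots,f_n)$ is independent of $T$. Each $f_i(t,a,m)$ maps $\{0,1\}\times[0,1]\times\mathcal I$ into $\mathcal I$, where $\mathcal I$ is a closed interval containing zero, and is twice continuously differentiable in $(a,m)$. Write $f_{i,a}$ and $f_{i,m}$ for the first partial derivatives.

(a) $|f_{i,m}|\le\rho$.

(b) The difference $f_i(1,a,m)-f_i(0,a,m)$, the derivative $f_{i,a}$ and all second derivatives are at most $\kappa$ in absolute value. Also, $E[f_i(0,0,0)^4]\le\kappa$.

(c) Given $(T,f)$, the $\varepsilon_i$ are independent, with mean zero and fourth moments at most $\kappa$.

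Part (a) makes (1) a contraction in the supremum norm, so the equilibrium is unique. The functions $f_i$ may be deterministic. If random, they may depend arbitrarily on each other and on the network, so latent homophily is unrestricted.

### 2.2 Parameter of Interest and Identification

**Definition 1.** The *policy effect* is
$$
\tau=\frac{\mathrm d}{\mathrm d\pi}E\big[\operatorname{ave}\{y(T)\}\mid f\big]=\frac1n\sum_{i,k}E[\partial_ky_i(T)\mid f].
$$

The second equality follows by differentiating the Bernoulli probabilities. This is the overall effect of Hu, Li and Wager (2022).

Let $a=Gt$ and $m=Gy(t)$. Define the slopes at the equilibrium by
$$
\tilde\gamma_i=f_i(1,a_i,m_i)-f_i(0,a_i,m_i),\qquad \tilde\delta_i=f_{i,a}(t_i,a_i,m_i),\qquad \tilde\beta_i=f_{i,m}(t_i,a_i,m_i).
$$
Let $\gamma_i,\delta_i,\beta_i$ be their expectations over $T$ given $f$, and let $B=\operatorname{diag}(\beta)$. The successive *rounds* of the effect are
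$$
e_0=\gamma,\qquad e_1=\delta+BGe_0,\qquad e_{\ell+1}=BGe_\ell\quad(\ell\ge1).
$$

**Theorem 2.1.** Under Assumptions 1 and 2,
$$
\Big|\tau-\sum_{\ell\ge0}\operatorname{ave}(e_\ell)\Big|\le\frac C{\sqrt d}.
$$

The series is determined by its first few terms when the first stage does not vanish. I consider two cases, indexed by $h$.

**Assumption 3 (Relevance of order $h$).** For $h\in\{1,2\}$, the vector $s=Ge_{h-1}$ satisfies $|s_i|\ge1/\kappa$ for all $i$, almost surely. If $h=1$, the functions $f_i$ do not depend on $a$.

In both cases $e_h=\beta\circ s$, so $\beta_i=e_{h,i}/s_i$. Define
$$
\Psi(b,s)=n^{-1}b^\top\{I-G\operatorname{diag}(b)\}^{-1}s .
$$
Summing the geometric series gives
$$
\sum_{\ell\ge0}\operatorname{ave}(e_\ell)=\sum_{\ell<h}\operatorname{ave}(e_\ell)+\Psi(\beta,s). \tag{2}
$$
Let $\mathcal F_h$ denote the set of models satisfying Assumptions 2 and 3.

### 2.3 Motivating Examples

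**Example 2.1 (Heterogeneous linear responses).** Let $f_i=\alpha_i+\gamma_it+\delta_ia+\beta_im$. Then $\tau=\operatorname{ave}\{y(\mathbf 1)-y(0)\}$ is the effect of treating everyone rather than no one. With common slopes, Assumption 3 for $h=2$ says that $\delta+\beta\gamma$ is bounded away from zero, a uniform version of the condition of Bramoullé, Djebbari and Fortin (2009). With heterogeneous slopes, $\tau$ is not determined by the average slopes. It also depends on where the responsive units sit in the network.

**Example 2.2 (Binary choice).** Let $f_i$ be the logistic function of $\alpha_i+\gamma_i^\circ t+\delta_i^\circ a+\beta_i^\circ m$, with bounded coefficients and $|\beta_i^\circ|\le4\rho$. Let $Y_i$ be Bernoulli with mean $y_i(T)$. This is a heterogeneous network version of the game of Brock and Durlauf (2001), in which players respond to their friends' choice probabilities.

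## 3 Reduced-form estimation

Let $H=\sum_{\ell\ge0}\rho^\ell G^\ell$. By Lemma A.2, there is a constant $\kappa'\ge1$ such that every equilibrium above satisfies
$$
|\partial_ky_i|\le\kappa'H_{ik},\qquad E[y_i(0)^4]\le\kappa'. \tag{3}
$$
Thus spillovers decay geometrically with distance. Let $\mathcal F_0$ contain all potential outcome functions that are independent of $T$ and satisfy (3), with noise as in Assumption 2(c). For this class, $f$ stands for $y(\cdot)$.

The natural estimator truncates spillovers at network distance $K$:
$$
\hat\tau_K=\frac1n\sum_iY_i\sum_{k:\operatorname{dist}(i,k)\le K}\frac{T_k-\pi}{\pi(1-\pi)}.
$$
To compare it with other procedures, define
$$
\mathcal R(\mathcal F)=\inf_{\text{design},\,\hat\tau}\ \sup_{\mathcal F}E|\hat\tau-\tau| ,
$$
where a design is any distribution of $T$ on $\{0,1\}^n$. It may depend on the network.

**Theorem 3.1.** Under Assumption 1:

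(a) $\sup_{\mathcal F_0}E|\hat\tau_K-\tau|\le C\{\rho^K+(\kappa d)^K/\sqrt n\}$.

(b) If $d^r\ge n$ for an integer $r$, then $\mathcal R(\mathcal F_0)\ge c_r$.

Hence $\mathcal R(\mathcal F_0)\to0$ if and only if $d=n^{o(1)}$.

Part (b) applies to every design, including cluster designs. Any progress at polynomial degrees must use more than decay.

## 4 IV estimation

### 4.1 Denoised shift-share instruments

Let $W_0=I$ and $W_1=A-P$. Let $W_2$ be $(A-P)^2$ with its diagonal set to zero. Define instruments and scores by
$$
Z_\ell=\frac{W_\ell(T-\pi\mathbf 1)}{\pi(1-\pi)},\qquad S_\ell=Y\circ Z_\ell,\qquad \ell=0,1,2 .
$$
The instrument $Z_1$ is a denoised SSIV in the sense of Gao (2024), with $P$ in place of the leading eigencomponents. The instrument $Z_2$ is its analogue for friends of friends. Denoising reduces the norm of the second weight matrix from order $d^2$ to at most order $d$. Set
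$$
\epsilon_\ell=\sqrt{d^\ell/n}+1/\sqrt d .
$$

**Theorem 4.1.** Let Assumptions 1 and 2 hold, and let $\ell\in\{0,1,2\}$ satisfy $d^\ell\le n$. For every fixed $\omega\in[-1,1]^n$,
$$
E\big|\operatorname{ave}\{\omega\circ(S_\ell-e_\ell)\}\big|\le C\epsilon_\ell .
$$

Each score therefore measures one round, although every outcome may depend on every treatment.

### 4.2 Estimation of the policy effect

The individual scores are too noisy to be inserted into (2). However, $\Psi$ depends on $\beta$ mainly through averages determined by $L$. I measure these with the seminorm
$$
\|b\|_L^2=\|L\operatorname{diag}(b)L\|_F^2+n^{-1}\|L^\top b\|^2 .
$$
Let $L_d$ keep the terms of the singular value decomposition of $L$ whose singular values exceed $d^{-1/2}$. Let
$$
\phi(x)=\{1-(1-\kappa^2x^2)_+^3\}/x,\qquad \phi(0)=0 .
$$
This function equals $1/x$ for $|x|\ge1/\kappa$. It is bounded and has two bounded continuous derivatives.

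The estimator has three steps.

1. Estimate the first stage by $\hat s=L_dS_{h-1}$.
2. Form the ratios $b^{\rm raw}=\phi(\hat s)\circ S_h$, and let $\hat\beta$ minimize $\|b-b^{\rm raw}\|_L$ over $b\in[-\rho,\rho]^n$.
3. Report $\hat\tau^{\rm IV}=\sum_{\ell<h}\operatorname{ave}(S_\ell)+\Psi(\hat\beta,\hat s)$.

Step 2 is a least squares problem with box constraints, and any measurable minimizer may be used.

**Theorem 4.2.** Under Assumption 1, for $h\in\{1,2\}$ and $d^h\le n$,
$$
\sup_{\mathcal F_h}E|\hat\tau^{\rm IV}-\tau|\le C\Big(\sqrt{\frac{d^h}{n}}+\frac1{\sqrt d}\Big).
$$

The bound is finite-sample and does not involve the rank or the eigenvalue gaps of the network.

**Remark 4.1.** If $G$ is replaced by $\mathbf 1\mathbf 1^\top/n$, the series in (2) equals $\bar e_0+\bar e_1^2/(\bar e_1-\bar e_2)$, where $\bar e_\ell=\operatorname{ave}(e_\ell)$. This is Aitken's (1926) extrapolation from three terms. Steps 1–3 extend it to networks in which the ratio between rounds varies across positions.

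## 5 Optimality

**Theorem 5.1.** Under Assumption 1, for $h\in\{1,2\}$,
$$
\mathcal R(\mathcal F_h)\ge c\min\big\{1,\sqrt{d^h/n}\big\}.
$$
The bound already holds for linear responses with common slopes.

**Corollary 5.1.** Along any sequence of networks satisfying Assumption 1:

(a) $\mathcal R(\mathcal F_h)\to0$ if and only if $d^h=o(n)$.

(b) If $d^{h+1}\ge n$, then $\mathcal R(\mathcal F_h)\asymp\min\{1,\sqrt{d^h/n}\}$, and Bernoulli assignment attains this rate.

In the range of part (b), heterogeneity and nonlinearity do not affect the rate. Separating contextual from endogenous effects does: for $h=2$ the leading error term is larger by a factor $\sqrt d$.

The last result shows that a first-stage condition is needed.

**Theorem 5.2.** Let Assumption 1 hold with $d^r\ge n$. Suppose the units split into groups $V_0,\dots,V_r$ such that $|V_r|\ge n/\kappa$ and every link lies within a group or joins consecutive groups. Suppose also that each unit in $V_j$, $j\ge1$, has at least a share $1/\kappa$ of its friends in $V_{j-1}$. Then the minimax risk under Assumption 2 alone is at least $c_r$.

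Stochastic block models with a tridiagonal link matrix generate such networks.

## 6 Conclusion

One Bernoulli experiment can recover the effect of all rounds of network feedback without a parametric model of responses. For the networks considered here, this is possible exactly when degrees are $o(\sqrt n)$, or $o(n)$ if contextual effects are absent. No other design extends these ranges.

Three questions remain. When $d^{h+1}=o(n)$, I determine when consistent estimation is possible but not the optimal rate. I do not derive a limiting distribution. Finally, Assumption 1 excludes networks with strong local clustering, where the thresholds may differ.

---

# Appendix

Assumption 1 is maintained, except in the proof of Proposition 2.1. Write $E_f$ for expectation given $f$, $R=G-L$, and $J=J(t)$ for the matrix with entries $J_{ik}=\partial_ky_i(t)$. I use the Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1) in the form
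$$
\operatorname{Var}X(T)\le\pi(1-\pi)\,E\|\nabla X\|^2,\qquad \nabla X=(\partial_kX)_{k\le n}. \tag{4}
$$

## A Proof of results in Section 2

### A.1 Auxiliary Lemmas

**Lemma A.1.**

(a) The matrices $G^\ell$, $H$, $H^2$ and $L$ have row sums, column sums and operator norms at most $C$, uniformly in $\ell$.

(b) $I\le H\le H^2\le I+2GH^2$ and $GH\le H/\rho$. The entries of $GH^2$ are at most $C/d$.

(c) $0\le L_{ij}\le\kappa/n$, $\|L\|_F\le\kappa$ and $\|R\|\le\kappa/\sqrt d$. For $\ell\le3$, $\|G^\ell\|_F\le C(1+\sqrt{n/d^\ell})$.

(d) If $\|b\|_\infty\le\rho$, then $\{I-\operatorname{diag}(b)G\}^{-1}$ and $\{I-G\operatorname{diag}(b)\}^{-1}$ are entrywise at most $H$ in absolute value.

*Proof.* The first three claims in (c) follow from Assumption 1(b).

The rows of $G^\ell$ sum to one. Since $\sum_id_i(G^\ell)_{ij}=d_j$, its columns sum to at most $\kappa$. The operator norm is at most the geometric mean of the largest absolute row and column sums. This proves (a).

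The inequalities in (b) follow by comparing coefficients, using $H^2=\sum_\ell(\ell+1)\rho^\ell G^\ell$. The entry bound follows from $GH^2=H^2G$ and $G_{ij}\le1/d$.

For the last claim in (c), $G^\ell-R^\ell$ is a sum of products that each contain a factor $L$. Its Frobenius norm is therefore at most $C$. Also $\|R^\ell\|_F\le\sqrt n\|R\|^\ell$.

Part (d) follows from the Neumann series. ∎

Define
$$
\tilde B=\operatorname{diag}(\tilde\beta),\qquad \tilde F=\operatorname{diag}(\tilde\delta)G+\tilde BG\operatorname{diag}(\tilde\gamma),\qquad \tilde e=\tilde F\mathbf 1=\tilde\delta+\tilde BG\tilde\gamma .
$$
Note that $|\tilde F|\le CG$.

**Lemma A.2.** Under Assumption 2, (3) holds for some constant $\kappa'$. For every $t$, we have $J_{ii}=\tilde\gamma_i+O(1/d)$ and
$$
J=\operatorname{diag}(\tilde\gamma)+(I-\tilde BG)^{-1}\tilde F+\mathcal E,\qquad|\mathcal E|\le Cd^{-1}H^2. \tag{5}
$$

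*Proof.* Taking differences in (1) gives $|J|\le\kappa I+\kappa G+\rho G|J|$. Iterating yields $|J|\le\kappa H(I+G)\le CH$. In the same way, $|y(0)|\le H|f(0,0,0)|$, and Minkowski's inequality completes the proof of (3). It follows that $|GJ|\le CGH$, whose entries are at most $C/d$.

Column $k$ of $J$ compares two assignments, one of which is $t$. For $i\ne k$, a Taylor expansion at $t$ gives
$$
J_{ik}=\tilde\delta_iG_{ik}+\tilde\beta_i(GJ)_{ik}+O\big(G_{ik}^2+(GJ)_{ik}^2\big),
$$
and the remainder is $O(d^{-1}H_{ik})$. For $i=k$, we have $G_{kk}=0$ and $(GJ)_{kk}=O(1/d)$, so $J_{kk}=\tilde\gamma_k+O(1/d)$. Together,
$$
J=\operatorname{diag}(\tilde\gamma)+\operatorname{diag}(\tilde\delta)G+\tilde BGJ+\mathcal E',\qquad|\mathcal E'|\le Cd^{-1}H .
$$
Solving for $J$ and applying Lemma A.1(d) gives (5). ∎

**Lemma A.3.** Let $\tilde x=(I-\tilde BG)^{-1}\tilde e$. Under Assumption 2, each entry of
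$$
E_f\tilde e-e_1,\qquad E_f[\tilde BG\tilde e]-e_2,\qquad E_f\tilde x-(I-BG)^{-1}e_1
$$
is $O(d^{-1/2})$.

*Proof.* Let $z$ be one of $\tilde\gamma,\tilde\delta,\tilde\beta$. Assumption 2 gives $|z_i|\le C$ and
$$
|\partial_kz_i|\le C(I+G+|GJ|)_{ik}\le CH_{ik}.
$$
By the product rule and $GH\le H/\rho$, the same bounds hold for $\tilde e$.

The vector $\tilde x$ is bounded. Let superscripts denote the value of $t_k$. Differencing $\tilde x=\tilde e+\tilde BG\tilde x$ gives
$$
\partial_k\tilde x=(I-\tilde B^1G)^{-1}\{\partial_k\tilde e+(\partial_k\tilde B)G\tilde x^0\},
$$
so $|\partial_k\tilde x_i|\le C(H^2)_{ik}$.

For each $z\in\{\tilde\gamma,\tilde e,\tilde x\}$, inequality (4) and Lemma A.1 now give
$$
\operatorname{Var}\{(Gz)_i\mid f\}\le C\sum_k(GH^2)_{ik}^2\le C/d .
$$
Hence $E_f[\tilde BGz]=BGE_fz+O(d^{-1/2})$ entrywise.

Taking $z=\tilde\gamma$ and then $z=\tilde e$ proves the first two claims. Taking $z=\tilde x$ gives $E_f\tilde x=e_1+BGE_f\tilde x+O(d^{-1/2})$, which proves the third. ∎

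### A.2 Main proofs

*Proof of Theorem 2.1.* By (5),
$$
\tau=\operatorname{ave}(E_fJ\mathbf 1)=\operatorname{ave}(\gamma+E_f\tilde x)+O(1/d).
$$
Apply Lemma A.3 and use $(I-BG)^{-1}e_1=\sum_{\ell\ge1}e_\ell$. ∎

*Proof of Proposition 2.1.* Given $w_i$, the degree $d_i$ is binomial with mean between $(n-1)q_n/\bar g$ and $nq_n\bar g$. Chernoff's bound and a union bound give part (a) and $d\asymp nq_n$ with probability tending to one.

For part (b), take $P=E[A\mid w_1,\dots,w_n]$. Theorem 5.2 of Lei and Rinaldo (2015) states the following. If links are independent, $n\max_{ij}P_{ij}\le\bar d$ and $\bar d\ge\log n$, then $\|A-P\|$ is at most an absolute constant times $\sqrt{\bar d}$ with probability at least $1-1/n$. Apply it with $\bar d=nq_n\bar g$.

The expected numbers of triangles and four-cycles are at most $\bar d^3$ and $\bar d^4$. Markov's inequality gives part (c). ∎

## B Proof of results in Section 3

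### B.1 Auxiliary Lemmas

**Lemma B.1.** Consider a model in $\mathcal F_0$ and a fixed matrix $W$. Let $Z=W(T-\pi\mathbf 1)/\{\pi(1-\pi)\}$ and $S=Y\circ Z$. Then
$$
E_fS_i=\sum_kW_{ik}E_fJ_{ik}. \tag{6}
$$
If $\omega$ is a function of $f$ and $|\omega|\le\bar\omega$ for a deterministic vector $\bar\omega$, then
$$
\|\omega^\top(S-E_fS)\|_{L^4}\le C\|W\|\,\|\bar\omega\|. \tag{7}
$$

*Proof.* Identity (6) follows from $E_f[y_i(T)(T_k-\pi)]=\pi(1-\pi)E_fJ_{ik}$.

I first extend (4) to fourth moments. Let $X(T)$ have mean zero, and let $X^1,X^0$ be its values at $T_k=1,0$. Then $\partial_k(X^2)=(X^1+X^0)\partial_kX$ and
$$
\pi(1-\pi)(X^1+X^0)^2\le2E[X^2\mid T_{-k}].
$$
Applying (4) to $X$ and to $X^2$ gives
$$
EX^4\le(E\|\nabla X\|^2)^2+2E[X^2\|\nabla X\|^2].
$$
By the Cauchy–Schwarz inequality, this implies
$$
EX^4\le6E\|\nabla X\|^4. \tag{8}
$$
In particular, $\|Z_i\|_{L^4}\le C\|W\|$.

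Let $\bar y_i=\max_t|y_i(t)|$. By (3), $\|\bar y_i\|_{L^4}\le C$. Minkowski's inequality then gives
$$
E\|\bar\omega\circ\bar y\|^4\le C\|\bar\omega\|^4,\qquad E\|\bar\omega\circ Z\|^4\le C\|W\|^4\|\bar\omega\|^4. \tag{9}
$$

Now let $X=\sum_i\omega_iy_i(T)Z_i$. The discrete product rule is
$$
\partial_k(y_iZ_i)=y_i\partial_kZ_i+Z_iJ_{ik}+(1-2t_k)J_{ik}\partial_kZ_i .
$$
Since $|J|\le CH$ and $|W_{ik}|\le\|W\|$, it follows that
$$
\|\nabla X\|\le C\big(\|W\|\|\bar\omega\circ\bar y\|+\|\bar\omega\circ Z\|+\|W\|\|\bar\omega\|\big).
$$
Apply (8) to $X-E_fX$ given $f$, and then use (9).

The remaining term is $\sum_i\omega_iZ_i\varepsilon_i$. Given $(T,f)$, its fourth moment is at most $3\kappa\|\bar\omega\circ Z\|^4$, so (9) applies again. ∎

**Lemma B.2.** Let $V=C_0GC_1G\cdots GC_r$ contain $r$ factors $G$, where the matrices $C_j$ satisfy $|C_j|\le H$. There is a centered Gaussian vector $\eta$ with $\max_i\|\eta_i\|_{L^4}\le1/2$ and the following property. Let $M$ be any matrix, and let $0<\theta\le c_r\min\{1,\sqrt{d^r/n}\}$. Consider the two models
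$$
Y=\eta+MT\qquad\text{and}\qquad Y=\eta+(M+\theta V)T .
$$
For every design and estimator, $E|\hat\tau-\tau|\ge\theta|\operatorname{ave}(V\mathbf 1)|/4$ in at least one of them.

*Proof.* Let $V'$ be the product with each $G$ replaced by $R$. Then $\|V'\|\le C_rd^{-r/2}$.

Expanding $R=G-L$ shows that $Q=V-V'$ is a signed sum of products that each contain a factor $L$. All other factors have bounded absolute row and column sums. Hence $|Q_{ij}|\le C_r/n$, and $\Sigma=I+nQQ^\top$ has diagonal entries at most $C_r$. Take $\eta\sim N(0,\sigma^2\Sigma)$, where $\sigma>0$ is a small constant depending on $r$ that ensures the moment bound.

We have $\|\Sigma^{-1/2}Q\|\le n^{-1/2}$, $\|\Sigma^{-1/2}\|\le1$ and $\|t\|\le\sqrt n$. Given $T=t$, the Kullback–Leibler divergence between the two models is therefore
$$
\frac{\theta^2}{2\sigma^2}\|\Sigma^{-1/2}(Q+V')t\|^2\le C_r\theta^2\Big(1+\frac n{d^r}\Big).
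$$
This is at most $1/2$ when $c_r$ is small. Averaging over the design and applying Pinsker's inequality, the two laws of $(T,Y)$ are within total variation distance $1/2$.

The two policy effects are constants that differ by $\theta\operatorname{ave}(V\mathbf 1)$. Integrating the triangle inequality against the minimum of the two laws shows that the two risks sum to at least $\theta|\operatorname{ave}(V\mathbf 1)|/2$. ∎

### B.2 Main proof

*Proof of Theorem 3.1.* For (a), take $W_{ik}=1\{\operatorname{dist}(i,k)\le K\}$. Its norm is at most the size of the largest ball of radius $K$, which is at most $2(\kappa d)^K$. By (3) and (6), the bias given $f$ is at most $\kappa'\sum_{\ell>K}\rho^\ell$. Inequality (7) with $\omega=\mathbf 1/n$ bounds the remaining error.

For (b), apply Lemma B.2 with $M=0$ and $V=\rho^rG^r$. Both models lie in $\mathcal F_0$ when $\theta\le1$, and $\operatorname{ave}(V\mathbf 1)=\rho^r$.

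If $d=n^{o(1)}$, choose $K=\lfloor\log n/\{4\log(\kappa d)\}\rfloor$. Then $K\to\infty$ and $(\kappa d)^K\le n^{1/4}$, so the bound in (a) vanishes. Otherwise, $d^r\ge n$ holds along a subsequence for some fixed $r$, and (b) applies. ∎

## C Proof of results in Section 4

Write $\mu_\ell=E_fS_\ell$ and $N_\ell=S_\ell-\mu_\ell$. Assumption 1(b) gives $\|W_\ell\|\le Cd^{\ell/2}$. For $\omega$ and $\bar\omega$ as in Lemma B.1, it follows that
$$
\|\omega^\top N_\ell\|_{L^4}\le Cd^{\ell/2}\|\bar\omega\|. \tag{10}
$$

### C.1 Auxiliary Lemmas

**Lemma C.1.** Under Assumption 2, $\|\mu_\ell-e_\ell\|_{2,n}\le C\epsilon_\ell$ for $\ell=0,1$. If $d^2\le n$, then also $\|\mu_2-e_2\|_{1,n}\le C\epsilon_2$.

*Proof.* The case $\ell=0$ follows from (6) and $J_{ii}=\tilde\gamma_i+O(1/d)$.

Let $\ell\in\{1,2\}$. Since $W_\ell$ has zero diagonal, only the off-diagonal entries of $J$ enter (6). On these entries, (5) and Lemma A.1 give
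$$
\Big|J-\sum_{j<\ell}(\tilde BG)^j\tilde F\Big|\le C\big(G^{\ell+1}H+d^{-1}GH^2\big).
$$
By Lemma A.1(c), the right side has Frobenius norm at most $C(1+\sqrt{n/d^{\ell+1}})$. Each row of $W_\ell$ has norm at most $Cd^{\ell/2}$. By the Cauchy–Schwarz inequality applied row by row, this remainder contributes at most
$$
Cn^{-1/2}d^{\ell/2}\big(1+\sqrt{n/d^{\ell+1}}\big)=C\epsilon_\ell
$$
to $\mu_\ell$ in the norm $\|\cdot\|_{2,n}$. It remains to evaluate the leading terms.

*Case $\ell=1$.* The matrix $\tilde F$ is supported on links, and there $W_{1,ik}=1+O(d/n)$. Hence
$$
\sum_kW_{1,ik}\tilde F_{ik}=\tilde e_i+O(d/n).
$$
Take expectations and apply Lemma A.3.

*Case $\ell=2$.* Let $c_{ik}=(A^2)_{ik}$. The entries of $AP$, $PA$ and $P^2$ are $O(d^2/n)$, so $W_{2,ik}=c_{ik}+O(d^2/n)$ for $i\ne k$. Also $|\tilde F_{ik}|\le CA_{ik}/d$ and $|(\tilde BG\tilde F)_{ik}|\le Cc_{ik}/d^2$. Therefore
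$$
\Big|\sum_kW_{2,ik}\tilde F_{ik}\Big|\le C\Big(\frac1d\sum_kA_{ik}c_{ik}+\frac{d^2}n\Big)
$$
and
$$
\Big|\sum_kW_{2,ik}(\tilde BG\tilde F)_{ik}-(\tilde BG\tilde e)_i\Big|\le C\Big(\frac1{d^2}\sum_{k\ne i}c_{ik}(c_{ik}-1)+\frac{d^2}n+\frac1d\Big),
$$
where the term $1/d$ accounts for $k=i$.

The sum $\sum_{i,k}A_{ik}c_{ik}$ is six times the number of triangles. The sum $\sum_{i\ne k}c_{ik}(c_{ik}-1)$ is eight times the number of four-cycles. By Assumption 1(c), both right sides average over $i$ to at most $C(d^2/n+1/d)\le C\epsilon_2$. Take expectations and apply Lemma A.3. ∎

**Lemma C.2.** For every vector $b$, $\|b\|_L\le C\|b\|_{1,n}$. For $\omega$ and $\bar\omega$ as in Lemma B.1,
$$
E\|\omega\circ N_\ell\|_L^2\le Cd^\ell\|\bar\omega\|^2/n^2 .
$$

*Proof.* Write $\|b\|_L=\|\Omega b\|$ for a deterministic matrix $\Omega$. Column $j$ of $\Omega$ has squared norm
$$
\|L_{\cdot j}\|^2\|L_{j\cdot}\|^2+n^{-1}\|L_{j\cdot}\|^2\le C/n^2 .
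$$
The first claim follows from the triangle inequality. For the second, apply (10) to each coordinate of $\Omega(\omega\circ N_\ell)$ and sum. ∎

### C.2 Main proofs

*Proof of Theorem 4.1.* Combine Lemma C.1 with (10), applied to the weights $\omega/n$. ∎

*Proof of Theorem 4.2.* The proof has three steps. Throughout, $d^h/n\le\epsilon_h$ because $d^h\le n$.

**Step 1: the first stage.** Write $L_d=\sum_j\sigma_ju_jv_j^\top$, where $u_j,v_j$ are unit singular vectors and $\sigma_j>d^{-1/2}$. The matrix $L_d$ is $L$ multiplied on the right by an orthogonal projection, so its rows have norm at most $\kappa/\sqrt n$. Moreover,
$$
\|G-L_d\|\le C/\sqrt d,\qquad \sum_j\sigma_j\le\sqrt d\,\|L\|_F^2\le C\sqrt d .
$$
Decompose $\hat s=s^\circ+\nu$, with $s^\circ=L_d\mu_{h-1}$ and $\nu=L_dN_{h-1}$. Since
$$
s^\circ-s=L_d(\mu_{h-1}-e_{h-1})+(L_d-G)e_{h-1},
$$
Lemma C.1 gives $\|s^\circ-s\|_{2,n}\le C\epsilon_h$. By (10), $\|\nu_i\|_{L^4}\le C\sqrt{d^{h-1}/n}$. Hence
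$$
E\|\hat s-s\|_{2,n}\le C\epsilon_h. \tag{11}
$$

**Step 2: the endogenous slopes.** Assumption 3 gives $\beta=\phi(s)\circ e_h$. Thus
$$
b^{\rm raw}-\beta=\phi(\hat s)\circ N_h+\phi(\hat s)\circ(\mu_h-e_h)+\{\phi(\hat s)-\phi(s)\}\circ e_h .
$$
The function $\phi$ is bounded and Lipschitz, and $e_h$ is bounded. By Lemmas C.1 and C.2 and by (11), the last two terms have expected seminorm at most $C\epsilon_h$.

In the first term, $\hat s$ and $N_h$ come from the same data. I therefore expand around $s^\circ$, which is a function of $f$:
$$
\phi(\hat s_i)=\phi(s_i^\circ)+\phi'(s_i^\circ)\nu_i+O(\nu_i^2).
$$
For the constant term, Lemma C.2 gives $E\|\phi(s^\circ)\circ N_h\|_L\le C\sqrt{d^h/n}$.

For the linear term, write $\nu=\sum_j\sigma_j(v_j^\top N_{h-1})u_j$. The triangle and Cauchy–Schwarz inequalities, (10) and Lemma C.2 give
$$
\begin{aligned}
E\|\phi'(s^\circ)\circ\nu\circ N_h\|_L
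&\le\sum_j\sigma_j\,\|v_j^\top N_{h-1}\|_{L^2}\,\big(E\|\phi'(s^\circ)\circ u_j\circ N_h\|_L^2\big)^{1/2}\\
&\le C\sqrt d\cdot d^{(h-1)/2}\cdot\frac{d^{h/2}}n=C\frac{d^h}n .
\end{aligned}
$$
The quadratic remainder has expected seminorm at most
$$
\frac Cn\sum_i\|N_{h,i}\|_{L^2}\|\nu_i\|_{L^4}^2\le Cd^{h/2}\frac{d^{h-1}}n\le C\frac{d^h}n,
$$
where the last inequality uses $h\le2$.

Thus $E\|b^{\rm raw}-\beta\|_L\le C\epsilon_h$. The vector $\beta$ is feasible in the minimization that defines $\hat\beta$, so
$$
E\|\hat\beta-\beta\|_L\le2E\|b^{\rm raw}-\beta\|_L\le C\epsilon_h. \tag{12}
$$

**Step 3: the policy effect.** By Lemma A.1(d),
$$
|\Psi(\hat\beta,\hat s)-\Psi(\hat\beta,s)|\le C\|\hat s-s\|_{2,n}. \tag{13}
$$
Let $\hat B=\operatorname{diag}(\hat\beta)$ and $b=\hat\beta-\beta$. Direct multiplication shows that
$$
\hat B(I-G\hat B)^{-1}-B(I-GB)^{-1}=(I-\hat BG)^{-1}\operatorname{diag}(b)(I-GB)^{-1}.
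$$
Set $x=(I-BG)^{-1}e_{h-1}$ and $p^\top=\mathbf 1^\top(I-\hat BG)^{-1}\hat B$. Both vectors have norm at most $C\sqrt n$. They satisfy $(I-GB)^{-1}s=Gx$ and $\mathbf 1^\top(I-\hat BG)^{-1}=\mathbf 1^\top+p^\top G$. Therefore
$$
\Psi(\hat\beta,s)-\Psi(\beta,s)=n^{-1}(\mathbf 1^\top+p^\top G)\operatorname{diag}(b)Gx .
$$
Since $\|b\|_\infty\le2$ and $\|G-L\|\le C/\sqrt d$, replacing both factors $G$ by $L$ changes the right side by $O(d^{-1/2})$. The resulting expression is
$$
n^{-1}\{b^\top Lx+p^\top L\operatorname{diag}(b)Lx\},
$$
which is at most $C\|b\|_L$ in absolute value.

Together with (11)–(13), this gives $E|\Psi(\hat\beta,\hat s)-\Psi(\beta,s)|\le C\epsilon_h$. Theorem 4.1 controls $\operatorname{ave}(S_\ell-e_\ell)$ for $\ell<h$. Identity (2) and Theorem 2.1 complete the proof. ∎

## D Proof of results in Section 5

The proofs use linear responses with $\mathcal I=\mathbb R$ and $\varepsilon=0$. Given endogenous slopes $B$ and the vector $\eta$ of Lemma B.2, choose intercepts $\alpha=(I-BG)\eta$. The equilibrium then equals $\eta$ at $t=0$. Minkowski's inequality gives $E\alpha_i^4\le1$, as Assumption 2 requires.

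*Proof of Theorem 5.1.* For $0\le\theta\le\rho$, take $f_i=\alpha_i+t+\theta m$ if $h=1$, and $f_i=\alpha_i+a+\theta m$ if $h=2$. In both cases $s=\mathbf 1$, so the model lies in $\mathcal F_h$. The equilibrium is
$$
y(t)=\eta+M_\theta t,\qquad M_\theta=(I-\theta G)^{-1}G^{h-1}.
$$
We have $M_\theta-M_0=\theta V$ with $V=G^h(I-\theta G)^{-1}$, and $\operatorname{ave}(V\mathbf 1)=1/(1-\theta)\ge1$. Apply Lemma B.2 with $r=h$ and $\theta=c\min\{1,\sqrt{d^h/n}\}$. ∎

*Proof of Corollary 5.1.* Theorem 5.1 gives the lower bound in (b) and the necessity in (a).

For the upper bound in (b), note that $d^{h+1}\ge n$ implies $d^{-1/2}\le\sqrt{d^h/n}$. Use Theorem 4.2 if $d^h\le n$. Otherwise use $\hat\tau=0$, since $|\tau|\le C$ by (3).

For sufficiency in (a), use $\hat\tau^{\rm IV}$ when $d>\log n$. When $d\le\log n$, use $\hat\tau_K$ with the radius chosen in the proof of Theorem 3.1. ∎

*Proof of Theorem 5.2.* Let $\Pi_j$ be the diagonal indicator matrix of $V_j$. For $0\le\theta\le\rho$, set $B_\theta=\rho(I-\Pi_r)+\theta\Pi_r$, and take
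$$
f_i=\alpha_i+1\{i\in V_0\}\,t+(B_\theta)_{ii}\,m .
$$
The equilibrium is $\eta+M_\theta t$, where $M_\theta=(I-B_\theta G)^{-1}\Pi_0$. The resolvent identity gives
$$
M_\theta-M_0=\theta(I-B_\theta G)^{-1}\Pi_rG(I-B_0G)^{-1}\Pi_0 .
$$
No walk with fewer than $r$ steps joins $V_r$ to $V_0$. Hence $M_\theta-M_0=\theta V$ with
$$
V=(I-B_\theta G)^{-1}\Pi_r\,G(B_0G)^{r-1}(I-B_0G)^{-1}\Pi_0 ,
$$
which has the form required by Lemma B.2.

All factors are nonnegative. Keeping only the walks that visit $V_r,V_{r-1},\dots,V_0$ in order gives $\operatorname{ave}(V\mathbf 1)\ge\rho^{r-1}\kappa^{-r-1}$. Since $d^r\ge n$, Lemma B.2 applies with $\theta$ equal to a small constant depending on $r$. ∎
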